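\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Kazhdan's Property and the Failure of Integral\\[2pt]
Kawamata--Viehweg Vanishing for Matroids}

\bigskip
{\bf Abstract}
\end{center}

{\small Let $b$ be a nonnegative convex piecewise linear function which defines a big class on the Bergman fan of a matroid of rank at least four, and let $K$ be the part of the fan where $b>0$. The tropical analog of the Kawamata--Viehweg theorem predicts that $K$ has reduced homology in the top degree only. We prove that, for every matroid, $K$ is connected and its fundamental group has Kazhdan's property (T). We construct matroids for which this group is infinite, and matroids for which it maps onto a given finite group. As a consequence, the prediction is false over the integers in every rank $\geq 4$. Over the rationals we obtain it in degrees zero and one.}

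{\small\tableofcontents}

\section{Introduction}

{\bf 1}. The Bergman fan of a matroid has many properties of a smooth algebraic variety, even if the matroid is not realizable. Its Chow ring satisfies the Hodge--Riemann relations \cite{AHK}. It also satisfies a Lefschetz theorem: Adiprasito and Bj\"orner \cite{AB}, proving a conjecture of Mikhalkin and Ziegler, showed that a generic open halfspace cuts out of a $d$-dimensional Bergman fan a $(d-2)$-connected space.

Theorems of Lefschetz type concern ample divisors. In his work on Speyer's conjecture, Y.~Wang \cite{W} was led to the corresponding problem for divisors which are only big and nef. In this paper we solve the homotopical and the integral forms of that problem. Both answers are negative, and we find the property which takes the place of simple connectedness.

\bigskip
{\bf 2}. Let $M$ be a loopless matroid of rank $d+1$ on a set $E$, and let $\Sigma_M\subset\RR^E/\RR{\bf 1}$ be its Bergman fan. Let $b\geq0$ be the maximum of finitely many rational linear functions. It defines a nef class $B$ on a subdivision of $\Sigma_M$. We call $b$ {\it big} if $\deg B^d>0$. Set
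$$
K(M,b)=\{x\in|\Sigma_M|\ :\ b(x)>0\}.
$$
For big $b$ one can ask if the following statements hold:
\begin{enumerate}
\item[(H)] $K(M,b)$ is $(d-2)$-connected;
\item[(Z)] $\widetilde H_i(K(M,b);\ZZ)=0$ for $i<d-1$;
\item[(Q)] $\widetilde H_i(K(M,b);\QQ)=0$ for $i<d-1$.
\end{enumerate}
Statements (H) and (Z) have the strength of the theorem of \cite{AB}. Statement (Q) is the one considered in \cite{W}. It is proved there for matroids realizable over a field (Theorems 1.8 and 1.9), and for other matroids it is reduced to a conjectural form of Kodaira's lemma (Conjecture 1.10). For earlier results of Hiatt, Simpson, B.~Wang and Wu, based on Artin vanishing, see \cite[Section 1.4]{W}.

\medskip\noindent
{\it Example 1.1}. For the Boolean matroid, $|\Sigma_M|=\RR^d$. The function $b$ is big if and only if the convex cone $\{b=0\}$ contains no line. Then $K(M,b)$ is either contractible or homotopy equivalent to $S^{d-1}$.

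\bigskip
{\bf 3}. Our first result, Theorem \ref{thmT}, holds for all matroids. {\it If $d\geq3$ and $b$ is big, then $K(M,b)$ is connected and its fundamental group has property {\rm (T)}.} In fact it is enough that $B$ have numerical dimension at least three. In particular, the first cohomology group of $K(M,b)$ vanishes for every unitary local system, of finite or infinite rank.

\medskip\noindent
{\it Example 1.2}. In Example 1.1 take $b=|x_1|+|x_2|$. The numerical dimension is two and the fundamental group is $\ZZ$. So the bound three cannot be lowered.

\medskip
Our second result, Theorem \ref{thmG} with Corollary \ref{cor}, shows that property (T) cannot be improved to triviality, or even to finiteness. {\it There is a matroid of rank four with a big function $b$ such that the fundamental group of $K(M,b)$ is infinite. For all $d\geq3$ and $n\geq2$ there is a matroid of rank $d+1$ with a big function $b$ such that $H_{d-2}(K(M,b);\ZZ)$ has an element of order $n$.}

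Thus each of (H) and (Z) holds for all matroids of rank $d+1$ if and only if $d\leq2$. We do not settle (Q). For non-realizable matroids we prove it in degrees $i\leq1$ only, and our examples do not contradict it.

\bigskip
{\bf 4}. The proof of the first result applies the Hodge index theorem twice. The first application, to a harmonic cocycle, is Garland's method \cite{G}, in the form of the Bochner argument of \cite{W}. When a strict spectral gap is available, this method gives property (T), as in \.Zuk's criterion \cite{Z}. For a nef class it gives only an equality case. We exclude that case by a second application of the index theorem, to the divisors whose coefficients are the squared lengths of the cocycle. The required sign comes from Heron's formula.

For the second result we label the pairs of a finite set by elements of a group, and cover all triples with nontrivial holonomy by planes on which $b$ vanishes. We first find a fractional covering. We turn it into a matroid by block spreading, a technique due to Wilson \cite{Wi} for pairs and to Blanchard \cite{Bl} for triples. We prove the version that we need.

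\bigskip
{\bf 5}. In Section 2 we recall the Chow ring of a Bergman fan and introduce a class of matroids of rank four. Section 3 treats local systems and property (T). In Section 4 we construct the coverings, and in Section 5 we state the counterexamples. The proofs are given in Section \ref{proofs}.

\section{Bergman fans}

\subsection{Fan of a matroid}
For $F\subset E$ denote by $e_F$ the image of the indicator vector of $F$ in $\RR^E/\RR{\bf1}$. The cones of $\Sigma_M$ are spanned by the vectors $e_{F_1},\dots,e_{F_k}$, where $F_1\subset\dots\subset F_k$ is a chain of nonempty proper flats.

Choose a projective unimodular fan which refines the braid fan and on whose cones $b$ is linear. Let $\Sigma$ be the induced subdivision of $\Sigma_M$. For a ray $\rho$ of $\Sigma$ let $b_\rho$ be the value of $b$ at its primitive vector. Denote by $\Delta$ the simplicial complex formed by the cones of $\Sigma$ all of whose rays have $b_\rho>0$. Scaling to zero the coordinates along the other rays, we see that $K(M,b)$ is homotopy equivalent to $\Delta$.

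\subsection{Chow ring}\label{chow}
The real Chow ring of $\Sigma$ is generated by the classes $x_\rho$ of the rays. A product of distinct generators is zero unless the rays span a cone. The degree map takes the value $1$ on the monomials of the $d$-dimensional cones. Set
$$
y_\rho=b_\rho x_\rho,\qquad B=\sum_{\rho\in\Delta}y_\rho .
$$
Let $A$ be the class of a strictly convex function on the ambient fan. Assume that $d\geq3$. For classes of degree one write
$$
\br{DD'D''}=\deg(DD'D''A^{d-3}).
$$
We use the following two facts.
\begin{enumerate}
\item[(a)] The product of the monomial of a $k$-dimensional cone, $k\geq0$, with $d-k$ classes of convex functions has nonnegative degree. The degree is positive if all these classes are equal to $A$.
\item[(b)] Let $Y$ be either $A$ or one of the classes $x_\rho$. If $\br{YDA}=0$, then $\br{YD^2}\leq0$.
\end{enumerate}
Fact (a) follows by induction, since near any cone a convex class can be represented by a nonnegative function vanishing on that cone, and $A$ by one which is positive on the adjacent rays. Fact (b) is the Hodge--Riemann relation in degree one for $\Sigma$ and for the stars of its rays. It is proved in \cite{AHK} for $\Sigma_M$. By \cite[Theorem 1.6]{ADH} it holds for every simplicial fan with the same support which has a strictly convex function.

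Fact (b) and the Cauchy--Schwarz inequality give
\begin{enumerate}
\item[(c)] If $\br{YDA}=\br{YD^2}=0$, then $\br{YDD'}=0$ for all $D'$.
\end{enumerate}

The class $A-\varepsilon B$ is convex for small $\varepsilon>0$. Hence, by (a),
\begin{equation}\label{big}
\deg B^d>0\quad\Longrightarrow\quad\br{B^3}>0\quad\Longrightarrow\quad\br{AB^2}>0 .
\end{equation}
The middle condition says that $B$ has {\it numerical dimension at least three}.

\begin{proposition}\label{conn}
If $d\geq3$ and $\br{AB^2}>0$, or if $d=2$ and $b$ is big, then $\Delta$ is connected.
\end{proposition}

\subsection{Balanced designs}\label{designs}
Let $E=E_1\sqcup\dots\sqcup E_4$ be a finite set divided into four {\it parts} of equal size. A nonempty subset is {\it balanced} if it has the same number of elements in each part. A {\it balanced design} is a family of balanced subsets, called {\it blocks}, such that any three distinct elements lie in at most one block. A triple is {\it free} if it lies in no block.

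Suppose that a free triple exists. Then the blocks and the free triples are the flats of rank three of a paving matroid $M$ of rank four \cite[Section 2.1]{O}. Its flats of ranks one and two are the elements and the pairs. Set
\begin{equation}\label{b}
z_i(x)=\sum_{e\in E_i}x_e,\qquad b=z_1+z_2+z_3+z_4-4\min_i z_i .
\end{equation}
This is a nonnegative convex function on $\RR^E/\RR{\bf1}$. Denote by $\Delta_0$ the simplicial complex with vertex set $E$ whose edges are all pairs and whose triangles are the free triples.

\begin{proposition}\label{paving}${}$
\begin{enumerate}
\item[(i)] The space $K(M,b)$ is homotopy equivalent to $\Delta_0$.
\item[(ii)] We have $\deg B^3=64u$, where $u$ is the number of free triples in $E_1\times E_2\times E_3$.
\end{enumerate}
\end{proposition}

Propositions \ref{conn} and \ref{paving} are proved in Section \ref{proofs}.

\section{Local systems}
In this section $d\geq3$.

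\subsection{Divisors of a cocycle}
Let $\LL$ be a local system of real Hilbert spaces on $\Delta$ with orthogonal holonomy. A {\it cocycle} $\zeta$ assigns a vector $\zeta_{\rho\sigma}\in\LL_\rho$ to every oriented edge, so that in a trivialization over any simplex
$$
\zeta_{\rho\sigma}=-\zeta_{\sigma\rho},\qquad \zeta_{\rho\sigma}+\zeta_{\sigma\tau}=\zeta_{\rho\tau}.
$$
To a cocycle and a vertex $\rho$ we attach two classes,
$$
D_\rho(\zeta)=\sum_\sigma\zeta_{\rho\sigma}\otimes y_\sigma,\qquad
T_\rho(\zeta)=\sum_\sigma|\zeta_{\rho\sigma}|^2\,y_\sigma ,
$$
where $\sigma$ runs over the neighbors of $\rho$ in $\Delta$. The first class has coefficients in $\LL_\rho$. Its square is formed with the scalar product of $\LL_\rho$.

\begin{lemma}\label{bochner}
For any cocycle $\zeta$,
\begin{enumerate}
\item[(i)] $\displaystyle\sum_\rho\br{y_\rho D_\rho(\zeta)^2}=\sum_{\{\rho,\sigma\}}|\zeta_{\rho\sigma}|^2\br{y_\rho y_\sigma B}\geq0$, where the second sum is over the edges of $\Delta$;
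\item[(ii)] $\displaystyle\sum_\rho\br{y_\rho T_\rho(\zeta)^2}\geq0$.
\end{enumerate}
\end{lemma}

\subsection{Harmonic cocycles}
Give the edge $\{\rho,\sigma\}$ the positive weight $w_{\rho\sigma}=\br{y_\rho y_\sigma A}$. A cocycle is {\it harmonic} if $\sum_\sigma w_{\rho\sigma}\zeta_{\rho\sigma}=0$ for all $\rho$. Equivalently, it is orthogonal to the coboundaries in the weighted scalar product.

\begin{proposition}\label{harm}
Let $\zeta$ be harmonic. Then for every edge $\{\rho,\sigma\}$,
\begin{enumerate}
\item[(i)] $|\zeta_{\rho\sigma}|^2\br{y_\rho y_\sigma B}=0$;
\item[(ii)] $\br{y_\rho y_\sigma T_\rho(\zeta)}=\br{y_\rho y_\sigma T_\sigma(\zeta)}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{vanish}
If $\br{B^3}>0$, then every harmonic cocycle is zero.
\end{proposition}

\subsection{Kazhdan's property}

\begin{theorem}\label{thmT}
Let $M$ be any loopless matroid of rank at least four. Suppose that $B$ has numerical dimension at least three; for instance, let $b$ be big. Then $K(M,b)$ is connected and $\pi_1(K(M,b))$ has property {\rm (T)}.
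\end{theorem}

The statements above are proved in Section \ref{proofs}.

A group with property (T) has zero first cohomology with coefficients in any unitary representation \cite[Section 2.12]{BHV}. This gives the following corollary.

\begin{corollary}\label{finite}
Under the same assumptions, $H^1(K(M,b);\LL)=0$ for every unitary local system $\LL$, and the group $H_1(K(M,b);\ZZ)$ is finite.
\end{corollary}

\section{Labeled sets}

\subsection{Triangle systems}\label{tri}
Let $\Gamma$ be a group. A {\it triangle system} in $\Gamma$ consists of a finite generating set $S=S^{-1}$ and a nonempty set $R\subset S^3$, such that
\begin{enumerate}
\item[(i)] $s_1s_2s_3=1$ for $(s_1,s_2,s_3)\in R$;
\item[(ii)] together with $(s_1,s_2,s_3)$, the set $R$ contains $(s_2,s_3,s_1)$ and $(s_3^{-1},s_2^{-1},s_1^{-1})$;
\item[(iii)] all elements of $S$ occur equally often as the first entry.
\end{enumerate}
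The system is {\it expanding} if there is $\lambda$, $0\leq\lambda<1/10$, such that
$$
\frac1{|R|}\sum_{R}u(s_1)\,u(s_3^{-1})\ \leq\ \frac{\lambda}{|S|}\sum_S u(s)^2
$$
for all real functions $u$ on $S$ with zero sum.

\medskip\noindent
{\it Example 4.1}. Let $\Gamma$ be finite. Let $S=\Gamma$ and let $R$ consist of all triples with product $1$. This system is expanding with $\lambda=0$.

\medskip\noindent
{\it Example 4.2}. For every prime power $n$ there is a group acting simply transitively on the vertices of a building of type $\widetilde A_2$ and order $n$ \cite{CMSZ}. Such a group is infinite. Let $S$ consist of the elements which move a base vertex to a neighbor, and let $R$ consist of all triples in $S^3$ with product $1$. The pairs $(s_1,s_3^{-1})$ are the oriented edges of the link of the base vertex. The link is the incidence graph of a projective plane, and its eigenvalues are $\pm(n+1)$, $\pm\sqrt n$. So we can take $\lambda=\sqrt n/(n+1)$, and the system is expanding for $n\geq101$.

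\medskip
It is convenient to index the generators by a finite field. The symmetric group $S_3$ acts on $\FF_p^3$ by cyclic shifts and by $(s_1,s_2,s_3)\mapsto(-s_3,-s_2,-s_1)$. We give $\FF_p$ the uniform probability measure and denote by $L_0$ the space of real functions on $\FF_p$ with zero mean.

\begin{lemma}\label{field}
Let $\Gamma$ have an expanding triangle system. Then there are an odd prime $p$, a map $\gamma:\FF_p\to\Gamma$, and an $S_3$-invariant function $f\geq0$ on $\FF_p^3$, with support $\Phi$, such that
\begin{enumerate}
\item[(i)] $\gamma(0)=1$, $\gamma(-s)=\gamma(s)^{-1}$, and the image of $\gamma$ generates $\Gamma$;
\item[(ii)] $\gamma(s_1)\gamma(s_2)\gamma(s_3)=1$ on $\Phi$, and $\Phi$ contains all triples $(s,-s,0)$;
\item[(iii)] the mean of $f$ over any two of its arguments is identically $1$;
\item[(iv)] the mean of $f(s_1,s_2,s_3)u(s_1)u(-s_3)$ is at most $\|u\|^2/10$ for all $u\in L_0$.
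\end{enumerate}
\end{lemma}

We fix $p,\gamma,f,\Phi$ for the rest of this section.

\subsection{Census of a labeled set}
A {\it labeled set of order} $m$ is a set $P$ divided into four parts of size $m$, with an antisymmetric function $\beta:P\times P\to\FF_p$. Let $x,y,z$ be distinct points of $P$, lying in parts $i,j,k$. The {\it type} of the ordered triple $(x,y,z)$ is
$$
\bigl(i,j,k;\ \beta(x,y),\beta(y,z),\beta(z,x)\bigr)\ \in\ \Omega=\{1,2,3,4\}^3\times\FF_p^3 .
$$
A type, or a triple of this type, is {\it admissible} if its three labels form an element of $\Phi$. The {\it census} of $P$ is the function $c_P$ on $\Omega$ which counts the ordered triples of each type. It is invariant under the natural action of $S_3$ on $\Omega$.

For an integer $m_0$, denote by ${\mathcal W}(m_0)$ the real vector space spanned by the censuses of all labeled sets of order at least $m_0$ and by the invariant functions supported on admissible types.

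\begin{proposition}\label{census}
There are $m_0$ and labeled sets $P_1,\dots,P_r$ with the following property. Every rational-valued function in ${\mathcal W}(m_0)$ which is sufficiently close to the constant $1$ can be written as
$$
\theta_1c_{P_1}+\dots+\theta_rc_{P_r}+w ,
$$
where the $\theta_l$ are positive rational numbers, and the function $w$ is positive on admissible types and zero on the others.
\end{proposition}

\subsection{Fractional designs}
A {\it weighting} of a labeled set $U$ assigns a rational number $\theta_P\geq0$ to every balanced subset $P\subset U$. The {\it load} of a triple is the sum of the weights of the subsets which contain it.

\begin{proposition}\label{frac}
There is a labeled set $U$ with a weighting such that
\begin{enumerate}
\item[(i)] all loads are at most $1$, and every non-admissible triple has load $1$;
\item[(ii)] some triple with points in parts $1,2,3$ has load less than $1$;
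\item[(iii)] for all $x\in U$ and $s\in\FF_p$ there is a triple $(x,y,z)$ with labels $(0,s,0)$.
\end{enumerate}
\end{proposition}

\subsection{Spreading}

\begin{proposition}[cf. \cite{Wi,Bl}]\label{spread}
Let $q$ be a prime. Let $\PP$ be a finite family of subsets of a finite set $U$, repetitions allowed, such that every three-element subset $F$ lies in $n(F)\leq q$ members. Then there are a finite set $X$ and a family of subsets of $U\times X$ with the following properties.
\begin{enumerate}
\item[(i)] Each member is the graph of a map $P\to X$ with $P\in\PP$.
\item[(ii)] Any three distinct points of $U\times X$ lie in at most one member.
\item[(iii)] Among the $|X|^3$ triples which project onto $F$, the proportion of those lying in a member is $n(F)/q$.
\end{enumerate}
\end{proposition}

Lemma \ref{field} and Propositions \ref{census}--\ref{spread} are proved in Section \ref{proofs}.

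\section{Fundamental groups and torsion}

\begin{theorem}\label{thmG}
Let $\Gamma$ be a group with an expanding triangle system. Then there are a paving matroid $M$ of rank four and a big function $b$ such that $\pi_1(K(M,b))$ maps onto $\Gamma$.
\end{theorem}

\begin{corollary}\label{cor}${}$
\begin{enumerate}
\item[(i)] There are a matroid $M$ of rank four and a big function $b$ such that $\pi_1(K(M,b))$ is an infinite group with property {\rm (T)}.
\item[(ii)] For every $d\geq3$ and every finite abelian group $\Gamma$ there are a matroid $M$ of rank $d+1$ and a big function $b$ such that $H_{d-2}(K(M,b);\ZZ)$ is a finite group which maps onto $\Gamma$.
\item[(iii)] Each of the statements {\rm (H)}, {\rm (Z)} holds for all matroids of rank $d+1$ and all big functions if and only if $d\leq2$.
\end{enumerate}
\end{corollary}

\section{Proofs}\label{proofs}

\subsection{Proof of Proposition \ref{conn}}
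Let $d\geq3$. The complex $\Delta$ is not empty, since $B\neq0$. Suppose that its vertices fall into two nonempty sets with no edges between them. Let $B=B_1+B_2$ be the corresponding decomposition. Then $B_1B_2=0$, so the numbers $\br{AB_i^2}=\br{AB_iB}$ are nonnegative by (a). Their sum $\br{AB^2}$ is positive. The numbers $a_i=\br{A^2B_i}$ are positive. The class $D=a_2B_1-a_1B_2$ satisfies $\br{A^2D}=0$ and
$$
\br{AD^2}=a_2^2\br{AB_1^2}+a_1^2\br{AB_2^2}>0 .
$$
This contradicts (b). For $d=2$ the proof is the same, with $\deg(DD')$ in place of $\br{ADD'}$. \hfill$\square$

\subsection{Proof of Proposition \ref{paving}}
Let $x=a_1e_{F_1}+a_2e_{F_2}+a_3e_{F_3}$, $a_i\geq0$, be a point of a maximal cone. A set of at most three elements misses one of the parts. Hence $b(x)=a_1+2a_2+3a_3$ if $F_3$ is a free triple, and $b(x)=a_1+2a_2$ if $F_3$ is a block. Scale $a_3$ to zero on the cones of the second kind. This retracts $K(M,b)$ onto the cone, with the apex removed, over the barycentric subdivision of $\Delta_0$. This proves (i).

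The map $z=(z_1,\dots,z_4)$ sends $\RR^E/\RR{\bf1}$ to $\RR^4/\RR{\bf1}$. The function $b$ is the pullback of a function which represents four times the hyperplane class on the fan of ${\mathbb P}^3$. By the projection formula \cite{AR}, $\deg B^3$ is $64$ times the weight of the direct image of $\Sigma_M$. A maximal cone has three-dimensional image only if $F_3$ is a free triple meeting three parts. It is then mapped onto a chamber of the braid fan with lattice index one. There are $u$ such cones over the chamber $z_1>z_2>z_3>z_4$. This proves (ii). \hfill$\square$

\subsection{Proof of Lemma \ref{bochner}}
Let $\eta_{\rho\sigma}$ be either the vector $\zeta_{\rho\sigma}$ or the number $|\zeta_{\rho\sigma}|^2$. In both cases $|\eta_{\rho\sigma}|=|\eta_{\sigma\rho}|$. Expand the sum
$$
\sum_\rho\Bigl\langle y_\rho\Bigl(\sum_\sigma\eta_{\rho\sigma}y_\sigma\Bigr)^2\Bigr\rangle .
$$
An edge $\{\rho,\sigma\}$ contributes $|\eta_{\rho\sigma}|^2\br{y_\rho y_\sigma(y_\rho+y_\sigma)}$. We substitute
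$$
y_\rho y_\sigma(y_\rho+y_\sigma)=y_\rho y_\sigma B-\sum_{\tau\neq\rho,\sigma}y_\rho y_\sigma y_\tau .
$$
The sum becomes
\begin{equation}\label{expand}
\sum_{\{\rho,\sigma\}}|\eta_{\rho\sigma}|^2\br{y_\rho y_\sigma B}
+\sum_{\{\rho,\sigma,\tau\}}\kappa_{\rho\sigma\tau}\br{y_\rho y_\sigma y_\tau},
\end{equation}
where the second summation is over the triangles of $\Delta$, and
\begin{align*}
\kappa_{\rho\sigma\tau}={}&2(\eta_{\rho\sigma},\eta_{\rho\tau})+2(\eta_{\sigma\rho},\eta_{\sigma\tau})+2(\eta_{\tau\rho},\eta_{\tau\sigma})\\
&-|\eta_{\rho\sigma}|^2-|\eta_{\sigma\tau}|^2-|\eta_{\tau\rho}|^2 .
\end{align*}
All intersection numbers in \eqref{expand} are nonnegative by (a).

For $\eta=\zeta$ we have $\kappa_{\rho\sigma\tau}=-|\zeta_{\rho\sigma}+\zeta_{\sigma\tau}+\zeta_{\tau\rho}|^2=0$. This proves (i). The vectors $\zeta_{\rho\sigma},\zeta_{\sigma\tau},\zeta_{\tau\rho}$ are the sides of a Euclidean triangle. For $\eta=|\zeta|^2$, Heron's formula says that $\kappa_{\rho\sigma\tau}$ is $16$ times the square of its area. This proves (ii). \hfill$\square$

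\subsection{Proof of Proposition \ref{harm}}
Write $D_\rho=D_\rho(\zeta)$. Harmonicity means that $\br{y_\rho D_\rho A}=0$. Apply (b) to the coordinates of $D_\rho$ in an orthonormal basis of the span of the vectors $\zeta_{\rho\sigma}$. We get $\br{y_\rho D_\rho^2}\leq0$ for all $\rho$. Hence all terms on both sides of the identity in Lemma \ref{bochner}(i) vanish. This proves (i).

By (c), we also get $\br{y_\rho y_\sigma D_\rho}=0$, that is,
$$
\br{y_\rho y_\sigma^2}\,\zeta_{\rho\sigma}+\sum_\tau\br{y_\rho y_\sigma y_\tau}\,\zeta_{\rho\tau}=0 .
$$
Here $\tau$ runs over the third vertices of the triangles containing the edge. Take the scalar product with $\zeta_{\rho\sigma}$ and use the law of cosines:
$$
\br{y_\rho y_\sigma^2}|\zeta_{\rho\sigma}|^2+\frac12\sum_\tau\br{y_\rho y_\sigma y_\tau}\bigl(|\zeta_{\rho\sigma}|^2+|\zeta_{\rho\tau}|^2-|\zeta_{\sigma\tau}|^2\bigr)=0 .
$$
Subtract the same equality with $\rho$ and $\sigma$ interchanged. We obtain
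$$
\bigl(\br{y_\rho y_\sigma^2}-\br{y_\rho^2y_\sigma}\bigr)|\zeta_{\rho\sigma}|^2
+\sum_\tau\br{y_\rho y_\sigma y_\tau}\bigl(|\zeta_{\rho\tau}|^2-|\zeta_{\sigma\tau}|^2\bigr)=0 .
$$
The left hand side is $\br{y_\rho y_\sigma(T_\rho(\zeta)-T_\sigma(\zeta))}$. This proves (ii). \hfill$\square$

\subsection{Proof of Proposition \ref{vanish}}
Suppose that $\zeta\neq0$ is harmonic, and write $T_\rho=T_\rho(\zeta)$. By \eqref{big}, the number
$$
\mu=\frac{\sum_\rho\br{y_\rho T_\rho A}}{\br{AB^2}}
=\frac{2\sum_{\{\rho,\sigma\}}w_{\rho\sigma}|\zeta_{\rho\sigma}|^2}{\br{AB^2}}
$$
is well defined and positive. Consider the following equations for a real function $h$ on the vertices of $\Delta$:
$$
\sum_\sigma w_{\rho\sigma}(h_\sigma-h_\rho)=\mu\br{y_\rho BA}-\br{y_\rho T_\rho A}.
$$
The right hand sides sum to zero, and $\Delta$ is connected by Proposition \ref{conn}. So a solution exists. Set
$$
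G_\rho=\sum_\sigma(h_\sigma-h_\rho)\,y_\sigma,\qquad R_\rho=T_\rho+G_\rho-\mu B .
$$
Then $\br{y_\rho R_\rho A}=0$ for all $\rho$, and (b) gives
\begin{equation}\label{neg}
\sum_\rho\br{y_\rho R_\rho^2}\leq0 .
\end{equation}

We expand the squares. The mixed terms are multiples of three sums over oriented edges:
\begin{align*}
\sum_\rho\br{y_\rho T_\rho B}&=\sum_{(\rho,\sigma)}|\zeta_{\rho\sigma}|^2\br{y_\rho y_\sigma B},\\
\sum_\rho\br{y_\rho G_\rho B}&=\sum_{(\rho,\sigma)}(h_\sigma-h_\rho)\br{y_\rho y_\sigma B},\\
\sum_\rho\br{y_\rho G_\rho T_\rho}&=\sum_{(\rho,\sigma)}(h_\sigma-h_\rho)\br{y_\rho y_\sigma T_\rho}.
\end{align*}
The first sum is zero by Proposition \ref{harm}(i). The second is zero by antisymmetry. The third is zero by antisymmetry and Proposition \ref{harm}(ii). Hence
$$
\sum_\rho\br{y_\rho R_\rho^2}=\sum_\rho\br{y_\rho T_\rho^2}+\sum_\rho\br{y_\rho G_\rho^2}+\mu^2\br{B^3}.
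$$
The first term on the right is nonnegative by Lemma \ref{bochner}(ii). The second is nonnegative by Lemma \ref{bochner}(i), applied to the coboundary of $h$ in the trivial local system. The third is positive. This contradicts \eqref{neg}. \hfill$\square$

\subsection{Proof of Theorem \ref{thmT}}
Connectedness follows from \eqref{big} and Proposition \ref{conn}. The group $\pi=\pi_1(\Delta)$ is finitely generated. We use Shalom's theorem \cite[Theorem 6.1]{Sh}: a finitely generated group without property (T) has a unitary representation for which the $1$-coboundaries are not dense among the $1$-cocycles, in the topology of pointwise convergence.

Let $\LL$ be the local system of any unitary representation of $\pi$, regarded as a real one. Since $\Delta$ is finite, the cocycles on $\Delta$ with values in $\LL$ form a Hilbert space. By Proposition \ref{vanish}, the coboundaries are dense in it. Summation along loops maps the cocycles on $\Delta$ continuously onto the cocycles of $\pi$, and it sends coboundaries to coboundaries. So the coboundaries of $\pi$ are dense too, and $\pi$ has property (T). \hfill$\square$

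\subsection{Proof of Lemma \ref{field}}
Take a large prime $p\equiv1\pmod{2|S|}$. Map $\{1,\dots,(p-1)/2\}$ onto $S$ with fibers of equal size, and extend this map to $\FF_p$ by the rules in (i). Then $\gamma:\FF_p^*\to S$ has fibers of equal size.

Let $\nu_1$ be the uniform probability measure on the preimage of $R$ in $(\FF_p^*)^3$. Let $\nu_2$ be the distribution of a random cyclic shift of $(s,-s,0)$, where $s$ is uniform in $\FF_p$. Both measures are invariant under $S_3$. Set
$$
\nu=(1-t)\nu_1+t\nu_2,\qquad t=\frac3{p+2},
$$
and let $f$ be the density of $\nu$ with respect to the uniform measure. Property (ii) is clear. Each coordinate of $\nu$ takes all nonzero values with equal probability, and the value $0$ with probability $t\,(p+2)/3p=1/p$. This is (iii).

Let $u\in L_0$, $\|u\|=1$. The mean of $u(s_1)u(-s_3)$ with respect to $\nu_2$ is $1/3$. The mean of $u$ over $\FF_p^*$ is $\bar u=-u(0)/(p-1)$, and $u(0)^2\leq p$. Average $u$ over the fibers of $\gamma$ in $\FF_p^*$ and apply the expansion inequality. We see that the mean of $u(s_1)u(-s_3)$ with respect to $\nu_1$ is at most $\bar u^2+\lambda p/(p-1)$. Thus the mean with respect to $\nu$ is at most $\lambda+O(1/p)$, uniformly in $u$. This gives (iv) for large $p$. \hfill$\square$

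\subsection{Proof of Proposition \ref{census}}
Fix a set $P$ with four parts of size $m$. We say that a random labeling of $P$ {\it has deviation} $h:\Omega\to\RR$ if, for any distinct points in parts $i,j,k$, their three labels have density $1+h(i,j,k;\,\cdot\,)$ with respect to the uniform measure. The deviation of a mixture of random labelings is the corresponding convex combination of deviations.

Let $\Theta=(\Theta_1,\dots,\Theta_4)$ be symmetric operators on $\RR^4\otimes L_0$, with kernels $\Theta_i(j,s;k,t)$. Define a function $[\Theta]$ on $\Omega$ by
\begin{align*}
[\Theta](i,j,k;s_1,s_2,s_3)={}&\Theta_i(j,s_1;k,-s_3)+\Theta_j(k,s_2;i,-s_1)\\
&+\Theta_k(i,s_3;j,-s_2).
\end{align*}
Denote by ${\mathcal N}$ the space of invariant functions on $\Omega$ whose mean over each single label is zero.

\subsubsection{Four random labelings}${}$

($\alpha$) Independent uniform labels have deviation zero. Every labeling occurs with positive probability.

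\smallskip
($\beta$) Fix $i$ and functions $u_1,\dots,u_4\in L_0$ with $|u_j|\leq1/2$. Give the points $x$ of part $i$ independent random signs $\xi_x$, and set $\xi_x=0$ in the other parts. Given the signs, choose the labels independently. For $x$ in part $j$ and $y$ in part $k$, let $s=\beta(x,y)$ have density $1+\xi_xu_k(s)+\xi_yu_j(-s)$. Averaging over the signs, we get the deviation $[\Theta]$, where $\Theta_i(j,s;k,t)=u_j(s)u_k(t)$ and the other three operators are zero.

\smallskip
($\gamma$) Fix functions $u_r(i,j;\,\cdot\,)\in L_0$, $r\in\ZZ/3$, with $|u_r|\leq1$. Give every point a random sign $\xi_x$ and a random residue $r_x\in\ZZ/3$, all independent. Given these, choose the labels independently. If $r_x=r_y$, let $\beta(x,y)$ be uniform. If $r_y=r_x+1$, with $x$ in part $i$ and $y$ in part $j$, let it have density $1+\xi_x\xi_yu_{r_x}(i,j;s)$. The deviation is $1/27$ times the sum of the $S_3$-translates of
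$$
u_1(i,j;s_1)\,u_2(j,k;s_2)\,u_3(k,i;s_3).
$$
These deviations span ${\mathcal N}$ and occur with both signs. Hence their mixtures fill a neighborhood of zero in ${\mathcal N}$ which does not depend on $m$.

\smallskip
($\delta$) Orient every pair of points independently at random. For each point $x$ and each part $j$, divide the arrows from $x$ to part $j$ at random into groups of size $p$, leaving fewer than $p$ arrows over. Label each group by a random bijection with $\FF_p$, and each remaining arrow uniformly, all independently.

Let $x$ be in part $i$ and $y,z$ in part $j$. Denote by $(p-1)a_{ij}$ the probability that $x\to y$ and $x\to z$ are arrows of the same group. Both arrows are present with probability $1/4$, and the number of arrows from $x$ to part $j$ is concentrated near $m/2$. Hence $ma_{ij}\to1/2$ as $m\to\infty$. In this event the two labels $s,t$ have density $1-(p\delta_{st}-1)/(p-1)$, and the third label is uniform and independent of them. The three such events for a triple exclude each other. If none occurs, the three labels are uniform and independent. The kernel $p\delta_{st}-1$ defines the identity operator of $L_0$. So the deviation is $-[\Theta']$, where
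$$
\Theta'_i={\rm diag}(a_{i1},\dots,a_{i4})\otimes{\rm Id},\qquad m\Theta'_i\to\tfrac12\,{\rm Id}.
$$

\subsubsection{The mixture}
Let $n_{ijk}$ be the number of ordered triples of distinct points in parts $i,j,k$. It equals $m^3$, $m^2(m-1)$ or $m(m-1)(m-2)$. Define positive numbers $\varepsilon_{ijk}$ by
$$
n_{ijk}(1+\varepsilon_{ijk})=m^3+1 .
$$
Then $m\varepsilon_{ijk}\to\delta_{ij}+\delta_{jk}+\delta_{ki}$. For fixed $i$ denote this limit, as a matrix in $j,k$, by $J_i$. Its eigenvalues are $4,1,1,0$.

We claim that for large $m$ there is a random labeling with deviation $\varepsilon_{ijk}(1-f)$ in which every labeling has positive probability.

Let $1+\Lambda(s,t)$ be the mean of $f(s,\,\cdot\,,-t)$. By Lemma \ref{field}, $\Lambda$ is the kernel of a symmetric operator on $L_0$ with eigenvalues at most $1/10$, and
$$
f=1+\Lambda(s_1,-s_3)+\Lambda(s_2,-s_1)+\Lambda(s_3,-s_2)+f_0 ,
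$$
where $f_0$ is invariant and has zero mean over each argument. Thus
$$
\varepsilon_{ijk}(1-f)=-\tfrac9{10}[\Theta']+[\Theta]-\varepsilon_{ijk}f_0,\qquad
\Theta_i=\tfrac9{10}\Theta'_i-(\varepsilon_{ijk})_{j,k}\otimes\Lambda .
$$
We have
$$
m\Theta_i\ \to\ \tfrac9{20}\,{\rm Id}-J_i\otimes\Lambda\ \geq\ \tfrac1{20}\,{\rm Id}.
$$
So for large $m$ the operators $\Theta_i$ are positive definite, with norms $O(1/m)$. By the spectral theorem, $[\Theta]$ is a combination of deviations of kind ($\beta$) with nonnegative coefficients whose sum is $O(1/m)$. The function $-\varepsilon_{ijk}f_0$ lies in ${\mathcal N}$ and is $O(1/m)$. It is a similar combination of deviations of kind ($\gamma$). Mix these labelings with ($\delta$), taken with coefficient $9/10$, and give the remaining coefficient $1/10-O(1/m)$ to ($\alpha$). This proves the claim for all $m$ greater than or equal to some $m_0$.

\subsubsection{End of the proof}
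The expected census of this mixture is
$$
p^{-3}n_{ijk}(1+\varepsilon_{ijk}-\varepsilon_{ijk}f)=p^{-3}(m^3+1-n_{ijk}\varepsilon_{ijk}f).
$$
Hence, for every $m\geq m_0$, the constant $1$ is a combination, with strictly positive coefficients, of all censuses of order $m$ and of the indicator functions of all $S_3$-orbits of admissible types. Finitely many values of $m$ give a spanning set of ${\mathcal W}(m_0)$. Averaging over these values, we write $1$ as a strictly positive combination of a finite spanning set. Every nearby element of ${\mathcal W}(m_0)$ is then such a combination too. The spanning functions are integer-valued, so for a rational-valued element the coefficients can be chosen rational. \hfill$\square$

\subsection{Proof of Proposition \ref{frac}}

\subsubsection{The set $U$}
Let $(V,\omega)$ be a symplectic space over $\FF_p$ and $v\in V$ a nonzero vector. Set
$$
H=\{x\in V\ :\ \omega(x,v)=1\},\qquad U=H\times\{1,2,3,4\},
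$$
with the labels $\beta((x,i),(y,j))=\omega(x,y)$. Below $\dim V\to\infty$, while all other data are fixed. The stabilizer $G$ of $v$ in the symplectic group acts on $U$ and preserves parts and labels.

The {\it image} of $(x,i)$ is the class of $x$ in the affine space $H/\FF_pv$. A family of points of $U$ is {\it independent} if their images are affinely independent. Equivalently, their vectors together with $v$ are linearly independent. We use two properties of such families.
\begin{itemize}
\item By Witt's theorem, two ordered independent families with the same parts and labels lie in one $G$-orbit.
\item An independent family of bounded size can be extended, keeping independence, by a point with prescribed part and prescribed labels. Indeed, the labels impose a bounded number of independent linear equations, and only a bounded number of solutions violate independence.
\end{itemize}
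The second property gives (iii). The same count shows that the number of ordered independent triples of any given type is $(1+o(1))|H|^3/p^3$.

There are $O(|H|^2)$ dependent triples. Call a dependent triple {\it short} if exactly two of its images coincide, and {\it isolated} otherwise. The images of an isolated triple are either all equal, or distinct and collinear. We construct the weighting in three steps. Fix $a\geq3$ such that $m=(2p-1)a\geq m_0$.

\subsubsection{Isolated triples}
For every isolated triple $F$ choose a balanced set of order $m$ containing $F$, such that its other points, together with a maximal independent subfamily of $F$, are independent. Then $F$ is the only isolated triple in this set. Give each chosen set the weight $1$ and average over $G$. Now every isolated triple has load $1$.

Let $L=\{(x,i),(y,j)\}$ be a pair of points with equal images, so that $y=x+tv$. The short triples which contain $L$ are obtained by adding a point of one of the sets
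$$
Z_{k,s}=\{(z,k)\ :\ z\in H\setminus(x+\FF_pv),\ \ \omega(x,z)=s\}.
$$
Each of these sets has $n=|H|/p-1$ elements and is an orbit of the stabilizer of $x$ in $G$, which fixes $L$. So the present load of such a triple is a number $\ell_{k,s}$ depending only on $L,k,s$. The sets containing $L$ have total weight at most $4p$. Hence $\ell_{k,s}=O(1/|H|)$.

\subsubsection{Short triples}
For every such pair $L$ choose a random balanced set of order $m$ containing $L$, whose other points together with $(x,i)$ are independent. We may prescribe arbitrarily the sets $Z_{k,s}$ in which these points lie. Let $\delta_k\in\{0,1,2\}$ be the number of points of $L$ in part $k$. Choose a rational distribution for which the expected number of points in $Z_{k,s}$ is $2a(1-\ell_{k,s})$ for every $s\neq0$. This is possible, since the expected number left for $Z_{k,0}$ is
$$
m-\delta_k-\sum_{s\neq0}2a(1-\ell_{k,s})=a-\delta_k+o(1),
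$$
and this number lies between $0$ and $2a(1-\ell_{k,0})$.

Average the distribution over the stabilizer of $x$, and add it to the weighting with total weight $n/2a$. The only dependent triples in the new sets are short triples containing $L$. Their loads become equal to $1$ for $s\neq0$, and remain at most $1$ for $s=0$. For $s=0$ the labels are $(t,-t,0)$, so the triple is admissible.

Do this for all pairs $L$ and average over $G$. We get a $G$-invariant weighting $\theta$ which satisfies (i) for all dependent triples. It is supported on sets of order $m$, and its total weight is $O(|H|^2)$.

\subsubsection{Independent triples}
Define functions $r$ and $r'$ on $\Omega$ as the sums of $1-{\rm load}$ over the ordered triples of a given type which are independent and dependent, respectively. Then
$$
r=c_U-\sum_P\theta_Pc_P-r' .
$$
The function $r'$ is invariant and supported on admissible types. Hence $r$ is a rational-valued element of ${\mathcal W}(m_0)$. The sum of all loads is $O(|H|^2)$, so $p^3|H|^{-3}r\to1$. By Proposition \ref{census}, for large $\dim V$,
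$$
r=\sum_l\theta_lc_{P_l}+w ,
$$
where the $\theta_l$ are positive and rational, and $w$ is positive on admissible types and zero on the others.

The labeled sets $P_l$ do not depend on $V$. Embed each of them in $U$ as an independent family, give it the weight $\theta_l$, average over $G$, and add the result to $\theta$. This does not change the loads of dependent triples. The ordered independent triples of one type form a single $G$-orbit. So for each of them the final value of $1-{\rm load}$ is the value of $w$ at this type divided by the size of the orbit. This proves (i) and (ii). \hfill$\square$

\subsection{Proof of Proposition \ref{spread}}
Let $X$ be a large finite field of characteristic $q$. Choose distinct elements $\alpha_t\in X$, $t\in U$. For a three-element set $F$ and $t\in F$, set
$$
c_{t,F}=\prod_{t'\in F\setminus t}(\alpha_t-\alpha_{t'})^{-1}.
$$
We require that, for every $t$, the elements $c_{t,F}$ with $F\ni t$ be linearly independent over $\FF_q$. If the $\alpha$'s are indeterminates, then for fixed $t$ the quantities $(\alpha_t-\alpha_{t'})^{-1}$ are algebraically independent, and the $c_{t,F}$ are distinct monomials in them. So our requirement is that finitely many nonzero rational functions, which do not depend on $X$, be defined and nonzero. It can be met for large $X$.

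Let ${\rm Tr}:X\to\FF_q$ be the trace. Define $\FF_q$-linear functionals on $X^U$ by
$$
\psi_F(x)={\rm Tr}\sum_{t\in F}c_{t,F}\,x_t .
$$
They are linearly independent, as we see by restricting a relation to a single coordinate $x_t$. For each $F$ assign distinct elements $a(P,F)\in\FF_q$ to the $n(F)$ members $P\supset F$ of $\PP$. For each member $P$ choose $x^P\in X^U$ with $\psi_F(x^P)=a(P,F)$ for all $F\subset P$. Take the graphs of all maps
$$
P\to X,\qquad t\mapsto x^P_t+g_0+g_1\alpha_t+g_2\alpha_t^2 ,
$$
where $P\in\PP$, $g_0,g_1,g_2\in X$, and ${\rm Tr}\,g_2=0$.

Let $F\subset P$. A polynomial $g$ of degree at most two is determined by its values at $\alpha_t$, $t\in F$, and these values are arbitrary. By Lagrange's formula, $g_2=\sum_{t\in F}c_{t,F}\,g(\alpha_t)$. Hence restriction to $F$ is a bijection from the set of maps attached to $P$ onto the affine hyperplane $\psi_F=a(P,F)$ of $X^F$. These hyperplanes are disjoint for different members $P$. This proves (iii), and it proves (ii) for triples with three distinct projections. Other triples lie in no graph. \hfill$\square$

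\subsection{Proof of Theorem \ref{thmG}}
Take $p,\gamma,f$ from Lemma \ref{field} and $U,\theta$ from Proposition \ref{frac}. Let $N$ be a common denominator of the weights and $q\geq N$ a prime. Let $\PP$ consist of $N\theta_P$ copies of every balanced set $P$ and of $q-N$ further copies of $U$. Then $n(F)\leq q$ for every triple $F$, with equality if and only if $F$ has load $1$.

Proposition \ref{spread} gives a balanced design on $E=U\times X$. By Proposition \ref{frac}(ii), it has a free triple in $E_1\times E_2\times E_3$. Let $M$ be its matroid and $b$ the function \eqref{b}. By Proposition \ref{paving}, the function $b$ is big and $K(M,b)$ is homotopy equivalent to $\Delta_0$.

Assign to the oriented edge from $(t,x)$ to $(t',x')$ the element $\gamma(\beta(t,t'))\in\Gamma$. Opposite edges get inverse elements. We check that the product around any triangle of $\Delta_0$ is $1$. If two of its vertices have the same projection to $U$, this follows from $\beta(t,t)=0$ and Lemma \ref{field}(i). Otherwise the triangle projects onto a triple with load less than $1$. That triple is admissible, and we use Lemma \ref{field}(ii).

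Thus the products along loops define a homomorphism $\pi_1(\Delta_0)\to\Gamma$. Every pair of vertices of $\Delta_0$ is an edge. So by Proposition \ref{frac}(iii) the image contains $\gamma(s)$ for all $s\in\FF_p$, and the homomorphism is surjective. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}
Statement (i) follows from Theorems \ref{thmT}, \ref{thmG} and Example 4.2. For $d=3$, statement (ii) follows from Theorem \ref{thmG}, Example 4.1 and Corollary \ref{finite}.

To pass from $d$ to $d+1$, add a coloop $e$ to $M$, and call the new matroid $M'$. For a fixed $e_0\in E$, the function $t=x_e-x_{e_0}$ identifies $|\Sigma_{M'}|$ with $|\Sigma_M|\times\RR$. Set $b'=b+|t|$. The top power of its class has degree $2(d+1)\deg B^d$, so $b'$ is big. The space $K(M',b')$ is the union of the two open sets
$$
K_\pm=\{(x,t)\ :\ b(x)>0\ \text{ or }\ \pm t>0\}.
$$
Each of them is contractible: first move $t$ linearly to $\pm1$, then contract the fan to its apex. Their intersection is $K(M,b)\times\RR$. By the Mayer--Vietoris sequence,
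$$
H_{d-1}(K(M',b');\ZZ)\simeq H_{d-2}(K(M,b);\ZZ).
$$
This proves (ii).

By (ii), statement (Z) fails for every $d\geq3$, and so does the stronger statement (H). For $d=2$ both statements say that $K(M,b)$ is connected, which is Proposition \ref{conn}. For $d=1$ they say that it is not empty, which is clear. This proves (iii). \hfill$\square$

\end{document}
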